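\documentclass{article}

\title{Multiplicative formality of the Kontsevich operad\\ over the $p$-adic integers, up to isogeny}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}[defi]{Remark}
\theoremstyle{plain}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{cor}[defi]{Corollary}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\bG}{\overline{\mathcal{G}}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\oper}{\mathcal{O}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\tP}{\widetilde{\mathcal{P}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
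\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\Embbar}{\overline{Emb}}

\begin{document}

\maketitle

\begin{abstract}
Moriya and Songhafouo Tsopm\'en\'e proved that the real chain operad of the $d$-th Kontsevich operad is multiplicatively formal for $d\geq 3$. We prove a $p$-adic integral refinement which holds in all arities and all degrees. The denominator of the formality morphism at a Poisson monomial depends only on the number $c$ of its non-trivial Lie factors, and its valuation is $O(c/pd)$. For $d\geq 4$ we also construct an integral morphism from the Poisson operad to the chain operad, which rescales the bracket by an element of valuation $O(1/pd)$. Both statements fail for operads with symmetric group actions. We give applications to Sinha's spectral sequence with integer coefficients and to the Gerstenhaber structure.
\end{abstract}

\section{Introduction}
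The Kontsevich operad $\K_d$ is a model of the little $d$-cubes operad, made of compactified configuration spaces, which receives a morphism from the associative operad. It therefore determines a cosimplicial space $\K_d^\bullet$ (see \cite{GV,MS}). Sinha \cite{sinha} showed that for $d\geq 4$ the homology spectral sequence of $\K_d^\bullet$ converges to the homology of the space $\Embbar_d$ of long knots modulo immersions. Lambrechts, Turchin and Voli\'c \cite{LTV} proved that it collapses rationally at the $E^2$-page. Moriya \cite{moriya} and Songhafouo Tsopm\'en\'e \cite{paul} explained this collapse, and extended it to $d=3$, by proving that $\K_d$ is multiplicatively formal.

The purpose of this paper is to show how much of their theorem holds over the integers. We first fix terminology. An operad is a non-$\Sigma$ operad, with arities $n\geq 0$, in non-negatively graded chain complexes over a commutative ring. We write $\A$ for the unital associative operad and $\one\in\A(0)$ for its element of arity zero.

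\begin{defi}
A \textit{multiplicative operad} is an operad under $\A$. A morphism of multiplicative operads is a \textit{weak equivalence} if it is a quasi-isomorphism in each arity. A \textit{weak morphism} $\oper\rightsquigarrow\oper'$ is a diagram $\oper\leftarrow\oper''\to\oper'$ of multiplicative operads whose left arrow is a weak equivalence. We say $\oper$ is \textit{multiplicatively formal} if a chain of weak equivalences connects it to $H_*(\oper)$.
\end{defi}

\begin{thm}[\cite{moriya,paul}]\label{Treal}
For $d\geq 3$, $C_*(\K_d;\R)$ is multiplicatively formal.\qed
\end{thm}

The relative formality on which this theorem rests is now known over $\Q$ (see \cite{FW,BH1}). At a prime $p$, Boavida de Brito and Horel proved that the little $d$-cubes operad is formal over $\F_p$ in degrees at most $(d-1)(p-2)$, together with a relative version \cite{BH1}. They also proved that a differential $d^r$ of Sinha's spectral sequence over $\Z_p$ vanishes unless $(d-1)(p-1)$ divides $r-1$ \cite{BH2}. In the opposite direction, Marino and Salvatore \cite{MaS} showed that $C_*(\K_3;\F_2)$ is not multiplicatively formal. So an integral version of Theorem \ref{Treal} which covers all degrees has to allow denominators.

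Fix a prime $p$ and an integer $d\geq 3$. Put $e=d-1$, and let $\C=C_*(\K_d;\Z_p)$ be the operad of normalized singular chains. Its homology $\Po$ is the Poisson operad with a bracket of degree $e$. The module $\Po(n)$ is the direct sum, over the partitions of $\{1,\dots,n\}$, of the modules spanned by products of Lie words, with one word for each block. The \textit{weight} $i$ of such a product is its number of brackets, so its degree is $ie$. Its \textit{type} $c$ is the number of blocks with at least two elements, so $c\leq i$. We write $\Po=\bigoplus_i\Po_i=\bigoplus_{i,c}\Po_{i,c}$ accordingly.

Put $w(j)=0$ for $j\leq 0$. For $j\geq 1$ put
\[
w(j)=\sum_{r\geq 0}\Big\lfloor\frac{j}{p^r(p-1)}\Big\rfloor\quad(p\text{ odd}),\qquad
w(j)=\Big\lfloor\frac j2\Big\rfloor+\sum_{r\geq 0}\Big\lfloor\frac{j}{2^r}\Big\rfloor\quad(p=2).
\]
For $j,j'\geq 0$ we have $w(j)+w(j')\leq w(j+j')$ and $w(j)\leq\varepsilon_pj$, where $\varepsilon_p=p/(p-1)^2$ for odd $p$ and $\varepsilon_2=5/2$. We define a lattice in $\Po\otimes\Q$ by
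\[
\tP=\bigoplus_{i,c}\;p^{-w(\lfloor (c-1)/(d-2)\rfloor)}\,\Po_{i,c}.
\]
This is a suboperad. Indeed, let $x$ and $y$ be products of Lie words of types $c$ and $c'$. The number of blocks is the arity minus the weight, and a variable which lies inside a bracket still does so in each term of $x\circ_ay$. Moreover, if the $a$-th variable of $x$ lies inside a bracket, then in each term some variable of $y$ does. Counting singleton blocks, we see that
\begin{equation}\label{Etype}
\text{each term of $x\circ_ay$ has type at least $\max\{c,\,c',\,c+c'-1\}$.}
\end{equation}
The assertion follows from this and the superadditivity of $w$.

The following two theorems are our main results. They are proved in section \ref{Smain}.

\begin{thm}\label{Tforward}
For every $d\geq 3$ and every prime $p$, there is a weak morphism $C_*(\K_d;\Z_p)\rightsquigarrow\tP$ which induces the inclusion $\Po\subset\tP$ on homology.
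\end{thm}

Inverting $p$ gives multiplicative formality over $\Q_p$. Note that the denominators do not depend on the arity, nor on the lengths of the Lie words.

The second theorem gives integral morphisms in both directions. Let $R$ be the ring of integers of a finite extension of $\Q_p$, with its valuation normalized by $v(p)=1$. For $0\neq\pi\in R$, we call a weak morphism between $\C\otimes R$ and $\Po\otimes R$ a \textit{$\pi$-isogeny} if it induces multiplication by $\pi^i$ on the homology of degree $ie$ for all $i$. Thus a $1$-isogeny is a multiplicative formality.

\begin{thm}\label{Tisogeny}
(1) If $d\geq 3$ and $v(\pi)\geq\varepsilon_p/(d-2)$, there is a $\pi$-isogeny $C_*(\K_d;R)\rightsquigarrow\Po\otimes R$.\\
\indent (2) If $d\geq 4$ and $v(\pi)\geq\varepsilon_p/(d-3)$, there is a $\pi$-isogeny $\Po\otimes R\rightsquigarrow C_*(\K_d;R)$.
\end{thm}

\begin{rem}
These theorems cannot be obtained by forgetting the group actions in the corresponding statements for $\Sigma$-operads, since those statements are false. Let $\Gamma\subset\Sigma_p$ be cyclic of order $p$. It acts freely on the configuration space of $p$ points, so the Tate cohomology of $\Gamma$ with coefficients in $\C(p)\otimes R$ vanishes.

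An equivariant isogeny as in part 2 would make the trivial module $R$ a retract of this complex in the derived category. Hence none exists, for any $\pi$. An equivariant isogeny as in part 1 would factor the endomorphism $\pi^{p-1}$ of the top homology through this complex. The top homology has rank $(p-1)!$, which is prime to $p$, so its Tate cohomology is a non-zero free $R/p$-module. This forces $v(\pi)\geq 1/(p-1)$, however large $d$ is.
\end{rem}

By (\ref{Etype}), the elements of type greater than $(p-1)(d-2)$ span an ideal $\mathcal{J}$ of $\Po$. Outside this ideal there are no denominators at all. The quotient $\Po/\mathcal{J}$ is non-zero in arbitrarily high degrees; for example, it contains the whole Lie operad.

\begin{cor}
There is a weak morphism $C_*(\K_d;\Z_p)\rightsquigarrow\Po/\mathcal{J}$ which induces the projection on homology.
\end{cor}
\begin{proof}
As $w(j)=0$ for $j\leq p-2$, the projection $\Po\to\Po/\mathcal{J}$ extends to $\tP$.
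\end{proof}

We turn to Sinha's spectral sequence. For a multiplicative operad $\oper$, put
\[
N^n\oper=\{x\in\oper(n)\mid x\circ_a\one=0\text{ for }1\leq a\leq n\}.
\]
This is the normalization of the associated cosimplicial complex. The module $N^n\Po_i$ is spanned by the products without singleton blocks. These have type $n-i$, and they exist only if $n\leq 2i$. The normalized $E^1$-page of Sinha's spectral sequence over $\Z_p$ is $E^1_{-n,ie}=N^n\Po_i$.

\begin{cor}
Let $d\geq 3$. In Sinha's spectral sequence with integer coefficients, consider the subgroup of $E^2_{-n,ie}$ consisting of all classes which are killed by higher differentials. It is finite, and its $p$-primary part is annihilated by $p^{w(\lfloor(n-i-2)/(d-2)\rfloor)}$, hence by $p^{w(\lfloor(i-2)/(d-2)\rfloor)}$.
\end{cor}
\begin{proof}
The groups are finitely generated, so we may tensor with $\Z_p$. Theorem \ref{Tforward} gives a morphism to the spectral sequence of $\tP$, which has no higher differentials. So if $z\in N^n\Po_i$ represents a class which is killed, then $z=d^1y$ for some $y\in N^{n-1}\tP_i$. The element $y$ has type $n-i-1$, so multiplication by the stated power of $p$ takes it into $N^{n-1}\Po_i$.
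\end{proof}

The Hochschild cohomology $HH^*(\oper)$ is the homology of the product total complex of $N^\bullet\oper$. It is a Gerstenhaber algebra \cite{GV}. For $d\geq 4$, the underlying module of $HH^*(C_*(\K_d;R))$ is $H_*(\Embbar_d;R)$ by \cite{sinha}.

\begin{cor}
If $d\geq 4$ and $v(\pi)\geq\varepsilon_p/(d-3)$, there are homomorphisms of Gerstenhaber algebras over $R$
\[
HH^*(\Po\otimes R)\longrightarrow HH^*(C_*(\K_d;R))\longrightarrow HH^*(\Po\otimes R).
\]
Each has finite kernel and cokernel in every degree, and is the abutment of a morphism of spectral sequences which is multiplication by $\pi^i$ on $E^2_{*,ie}$.
\end{cor}
\begin{proof}
The Gerstenhaber algebra and the spectral sequence are natural for weak morphisms, so we apply Theorem \ref{Tisogeny}. As $d\geq 4$, the $E^1$-page is finitely generated in each total degree. The homomorphisms therefore become isomorphisms after inverting $p$.
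\end{proof}

\begin{rem}
The strongest conceivable statement for a pair $(d,p)$ is that one may take $\pi=1$. It is false for $(3,2)$ by \cite{MaS}. This paper does not decide it for any other pair, and we do not claim that the constants are optimal.
\end{rem}

\begin{rem}
The idea of deducing formality from a lift of a grading automorphism goes back to Sullivan \cite{sullivan}. It was applied to operads in \cite{GNPR,petersen,BH1}, and the automorphism we use is due to Boavida de Brito and Horel. The estimate for its eigenvectors is that of Alekseev, Podkopaeva and \v Severa \cite{APS}, who used it for Drinfeld associators. By itself, that estimate gives the denominator $p^{w(i)}$ in weight $i$, with no gain from $d$ or from the type, and it gives no morphism out of $\Po$. The additional ingredient here is the small model of Theorem \ref{Tmodel}, a filtered model in the sense of Halperin and Stasheff \cite{HS}. The bound on its generators is closely related to the theorem of Salvatore and Tauraso \cite{ST} that the Lie operad is free as a non-$\Sigma$ operad.
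\end{rem}

\section{Proof of Theorems \ref{Tforward} and \ref{Tisogeny}}\label{Smain}
We begin with the terminology needed to state the two keys to the proof.

Let $S$ be either $R$, placed in weight $0$, or $\Z_p[t]$ with $t$ of weight $-1$ and degree $0$. A \textit{graded operad} over $S$ is a multiplicative operad in complexes of weight-graded $S$-modules. Its differential and compositions preserve weight, and $\A$ lies in weight $0$. Weights introduce no signs. A \textit{cell operad} is a graded operad which, apart from its differential, is generated under $\A\otimes S$ by homogeneous elements $x$ of arities at least $2$, finitely many in each arity, subject only to the relations $x\circ_a\one=0$. In positive arities it has an $S$-basis of planar trees. Their vertices are generators or products $\mu_m\in\A(m)$ with $m\geq 2$, and no two products are adjacent.

By the Dold--Kan correspondence, $\oper(n)$ is naturally the direct sum of $N^n\oper$ and of copies of $N^m\oper$ with $m<n$. In particular, $N^n$ preserves surjections and quasi-isomorphisms.

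Let $\oper$ be a multiplicative operad over $\Z_p$ whose homology lies in degrees divisible by $e$. Let $\tau_{\geq m}\oper$ be the subcomplex consisting of the cycles of degree $m$ and all chains of higher degree. We define a graded operad over $\Z_p[t]$ by
\[
\oper^t=\bigoplus_{i\in\Z}(\tau_{\geq ie}\oper)\,t^{-i}\subset\oper[t^{\pm1}].
\]
This construction is functorial, preserves weak equivalences, and satisfies $\oper^t/(t-1)=\oper$. The projections $\tau_{\geq ie}\oper\to H_{ie}(\oper)$ define a natural surjection $\rho:\oper^t\to H_*(\oper)$ of graded operads, where $t$ acts as zero on the target. It induces a weak equivalence $\oper^t/t\to H_*(\oper)$.

The first key is the following theorem, which is proved in section \ref{Smodel}.

\begin{thm}\label{Tmodel}
There are a cell operad $\G$ over $\Z_p[t]$ and a weak equivalence $f:\G\to\C^t$ with the following property. A generator of arity $n$ and weight $i$ satisfies $i\geq 1$ and has degree $ie+s$ with
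\begin{equation}\label{Ebound}
0\leq s\leq n-1-i.
\end{equation}
\end{thm}

The second key is the Galois action. Let $E_d$ be the little $d$-cubes operad and $L_pE_d$ its aritywise $p$-completion, regarded as an $\infty$-operad. Recall that the cyclotomic character $GT_p\to\Z_p^\times$ of the pro-$p$ Grothendieck--Teichm\"uller group is surjective.

\begin{thm}[\cite{BH1,BH2}]\label{TBH}
For $d\geq 3$, the group $GT_p$ acts on $L_pE_d$. The induced action on the $p$-adic homology of $L_pE_d(2)$ in degree $d-1$ is given by the cyclotomic character. The map $E_1\to L_pE_d$ is equivariant for the trivial action on $E_1$.\qed
\end{thm}

Let $q$ be an integer which is a primitive root modulo $p^2$ if $p$ is odd, and let $q=3$ if $p=2$. For odd $p$, the valuation of $q^l-1$ is $1+v(l)$ if $p-1$ divides $l$, and $0$ otherwise. For $p=2$, it is $1$ for odd $l$ and $2+v(l)$ for even $l$. Hence
\begin{equation}\label{Eval}
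v\big((q-1)(q^2-1)\cdots(q^j-1)\big)=w(j).
\end{equation}
On a graded operad on which $t$ acts as zero, let $\chi$ be the automorphism given by $q^i$ in weight $i$.

\begin{lem}\label{Lzigzag}
There is a chain of weak equivalences of multiplicative operads from $\C$ to itself which induces $\chi$ on $\Po$.
\end{lem}
\begin{proof}
As in \cite{moriya}, we use left properness to make the multiplication strict. Choose an element of $GT_p$ with cyclotomic character $q$. We rectify $\infty$-operads to simplicial operads by the theorem of Cisinski and Moerdijk (see \cite[Theorem 1.3]{BH1}), and forget the symmetric group actions. We also replace $E_1\to E_d$ by the equivalent morphism $\K_1\to\K_d$ (see \cite{sinha,LTV}).

Let $B\to\A$ be a cofibrant replacement of the simplicial associative operad. We can represent the resulting maps by cofibrations $B\to K\to L$. Here $K$ has a weak equivalence to $\K_d$ under $B$, the map $K\to L$ is a mod $p$ homology equivalence, and $L$ is fibrant. The chosen element is represented by a weak equivalence $\gamma:L\to L$. By Theorem \ref{TBH} and the homotopy extension property, we may take $\gamma$ to be a morphism under $B$.

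The category of non-$\Sigma$ simplicial operads is left proper \cite{muro}. So we may push out along $B\to\A$ and assume that $B=\A$. The functor $\widehat C_*=\lim_rC_*(-;\Z/p^r)$ is lax symmetric monoidal and takes mod $p$ homology equivalences to quasi-isomorphisms. On spaces of finite type it is quasi-isomorphic to $C_*(-;\Z_p)$. We obtain a chain of weak equivalences
\[
\C\leftarrow C_*(K;\Z_p)\to\widehat C_*(L)\xrightarrow{\ \gamma\ }\widehat C_*(L)\leftarrow C_*(K;\Z_p)\to\C.
\]
On homology it fixes $\A$ and multiplies the bracket by $q$, so it induces $\chi$. (Here we use that the automorphism of $\Po$ comes from an automorphism of $\Sigma$-operads, and that $\A$ and the bracket generate $\Po$ as a $\Sigma$-operad.)
\end{proof}

\begin{lem}\label{Llift}
Let $G$ be a cell operad over $S$, and let $X\xrightarrow{u}Y\to Z$ be morphisms of graded operads whose composite is surjective. Suppose that $H_m(\mathrm{cone}(N^nu))$ vanishes in weight $i$ whenever $G$ has a generator of arity $n$, degree $m$ and weight $i$. Then for each morphism $G\to Y$ there is a morphism $G\to X$ with the same composite to $Z$.
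\end{lem}
\begin{proof}
For each homogeneous $y\in Y$ of positive degree, freely adjoin to $X$ two generators $\langle y\rangle$ and $\partial\langle y\rangle$, and call the result $X'$. The description of coproducts by planar trees (see \cite[section 3]{moriya}) shows that $X'$ is the direct sum of $X$ and of tensor products having a contractible factor. So $X\to X'$ is a weak equivalence.

Extend $u$ to $u':X'\to Y$ by $\langle y\rangle\mapsto y$. This morphism is surjective in positive degrees. There is also a retraction $X'\to X$ over $Z$, which sends $\langle y\rangle$ to any element of $X$ with the same image in $Z$ as $y$. So it is enough to lift $G\to Y$ to $X'$.

We define the lift on generators by induction on the arity, and on the degree within each arity. Let $x$ be the next generator. Let $y\in N^nY$ be its image, and let $z\in N^nX'$ be the lift of its boundary. The pair $(z,y)$ determines a cycle in the cone of $N^nu'$. By hypothesis there are $a\in N^nX'$ and $b\in N^nY$ with $\partial a=z$ and $u'a=y+\partial b$. Lift $b$ to $b'\in N^nX'$ and send $x$ to $a-\partial b'$.
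\end{proof}

Take $\G$ and $f$ as in Theorem \ref{Tmodel}, and put $\bG=\G/t$ and $\G'=\G/(t-1)$. Multiplication by $t$ or by $t-1$ is injective on both $\G$ and $\C^t$. So $f$ induces weak equivalences
\[
\bar f:\bG\to\Po,\qquad f':\G'\to\C.
\]
Apart from the differentials we have $\G=\bG[t]$ and $\G'=\bG$. We write $\bG_i$ for the part of weight $i$; in particular $\bG_0=\A$. The differential of $\G'$ is $\delta=\delta_0+\delta_1+\cdots$, where $\delta_j$ raises the weight by $j$ and $\delta_0$ is the differential of $\bG$.

By (\ref{Ebound}), $\bG_i$ lies in degrees at least $ie$. We call an element of $\bG_i$ of degree $ie$ a \textit{bottom element}. A bottom element $z$ is a cycle for both $\delta_0$ and $\delta$, and the homology class of $f'(z)$ is $\bar f(z)$. Every element of $\Po_i$ is of the form $\bar f(z)$.

\begin{prop}\label{Pgauge}
There is an isomorphism of multiplicative operads
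\[
g=g_0+g_1+\cdots:\bG\otimes\Q\longrightarrow\G'\otimes\Q
\]
such that $g_0=\mathrm{id}$ and $p^{w(j)}g_j(\bG_i)\subset\bG_{i+j}$. Its inverse $h=\sum h_j$ satisfies the same conditions. Both fix the bottom elements.
\end{prop}
\begin{proof}
Apply $(-)^t$ to the chain of Lemma \ref{Lzigzag}. Identify the homology of each term with $\Po$ by transport from the left end. Then the chain lies over $\Po$, and every term surjects onto $\Po$. We move $f$ along the chain, composing with the forward arrows and applying Lemma \ref{Llift} to the backward arrows. The result is a morphism $f_q:\G\to\C^t$ with $\rho f_q=\chi\rho f$.

Let $r:\G\to\bG$ be the projection, and put $Y=\C^t\times_{\Po}\bG$. As $\bar f$ is a surjective weak equivalence, so is $Y\to\C^t$. Hence $(f,r):\G\to Y$ is a weak equivalence. Apply Lemma \ref{Llift} to $\G\xrightarrow{(f,r)}Y\to\bG$ and to the morphism $(f_q,\chi r):\G\to Y$. We get an endomorphism of $\G$ which reduces to $\chi$ modulo $t$. Setting $t=1$ gives an endomorphism $\phi=\chi+\phi_1+\phi_2+\cdots$ of $\G'$, where $\phi_j$ raises the weight by $j$.

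In each arity $\bG$ has finite rank, and the numbers $q^i$ are distinct. So for $x\in\bG_i\otimes\Q$ there is a unique $g(x)\in\G'\otimes\Q$ which satisfies $\phi g(x)=q^ig(x)$ and equals $x$ modulo higher weights. Its components are given by
\[
q^i(1-q^j)\,g_j(x)=\sum_{l=1}^{j}\phi_l\,g_{j-l}(x).
\]
Induction on $j$ and (\ref{Eval}) give the bound on $g_j$. Uniqueness gives $g(x\circ_ay)=g(x)\circ_ag(y)$, $\delta g(x)=g(\delta_0x)$ and $g|_{\A}=\mathrm{id}$. The map $h_j$ is a signed sum of composites $g_{j_1}\cdots g_{j_k}$ with $j_1+\cdots+j_k=j$, so its bound follows from the superadditivity of $w$. The last assertion holds because $\bG_{i+j}$ vanishes in degree $ie$ for $j>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tforward}]
Consider the morphism $F=\bar f\circ h:\G'\to\Po\otimes\Q$. Since $h$ fixes the bottom elements, $F$ induces the inclusion of $\Po$ on homology. As $\tP$ is a suboperad containing $\A$, it remains to show that $F(x)\in\tP$ for each generator $x$.

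Let $x$ have arity $n$, weight $i$ and degree $ie+s$. Then $F(x)=0$ unless $s=je$ for an integer $j$. In that case, since $x\circ_a\one=0$ for all $a$,
\[
F(x)=\bar f(h_jx)\in p^{-w(j)}N^n\Po_{i+j}.
\]
The elements of $N^n\Po_{i+j}$ have type $c=n-i-j$. By (\ref{Ebound}),
\[
c-1=(n-1-i)-j\geq s-j=j(d-2).
\]
Thus $j\leq\lfloor(c-1)/(d-2)\rfloor$ and $F(x)\in\tP$. The required weak morphism is $\C\xleftarrow{f'}\G'\xrightarrow{F}\tP$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tisogeny}]
(1) For $c\leq i$ we have $w(\lfloor(c-1)/(d-2)\rfloor)\leq i\,v(\pi)$. So multiplication by $\pi^i$ in weight $i$ is a morphism $\tP\otimes R\to\Po\otimes R$. We compose it with the weak morphism of Theorem \ref{Tforward}.

(2) The morphism $x\mapsto\pi^ig(x)$, for $x\in\bG_i$, need not be integral. We shall replace it by an integral one. For $i\geq 1$ and $j\geq 0$, define fractional ideals
\[
\fa_{ij}=\pi^ip^{-w(j)}R,\qquad\fb_{ij}=\fa_{ij}\cap R.
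\]
They increase with $j$. We have $\fa_{ij}\fa_{i'j'}\subset\fa_{i+i',j+j'}$, and likewise for $\fb$. The hypothesis on $\pi$ gives
\begin{equation}\label{Eideals}
\fa_{ij}=\fb_{ij}\quad\text{whenever }j(d-3)\leq i.
\end{equation}
Define graded operads $X\subset Y$ over $R$ by $X_0=Y_0=\A\otimes R$ and
\[
X_i=\bigoplus_{j\geq 0}\fb_{ij}\otimes\bG_{i+j},\qquad Y_i=\bigoplus_{j\geq 0}\fa_{ij}\otimes\bG_{i+j}\qquad(i\geq 1).
\]
Their differential and compositions are those of $\G'$. Put $Z=\bG\otimes R$. Taking the component $j=0$ and dividing it by $\pi^i$ defines a morphism $Y\to Z$, which is surjective on $X$. By Proposition \ref{Pgauge}, the formula $x\mapsto\pi^ig(x)$ defines a section $Z\to Y$.

We check the hypothesis of Lemma \ref{Llift} for $G=Z$. The complex $N^n(Y_i/X_i)$ has a finite filtration with quotients $(\fa_{ij}/\fb_{ij})\otimes N^n\bG_{i+j}$. The homology of such a quotient is $(\fa_{ij}/\fb_{ij})\otimes N^n\Po_{i+j}$, placed in degree $(i+j)e$. Suppose that this group is non-zero, and that there is a generator of arity $n$ and weight $i$ in this degree. Then $n\leq 2(i+j)$, and (\ref{Ebound}) gives
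\[
j(d-1)\leq n-1-i\leq i+2j-1.
\]
So $j(d-3)<i$, which contradicts (\ref{Eideals}).

The lemma therefore gives a section $Z\to X$. The inclusions $X_i\subset\G'\otimes R$ add up to a morphism of multiplicative operads $X\to\G'\otimes R$. The composite $Z\to\G'\otimes R$ sends a bottom element $z$ of weight $i$ to $\pi^iz$, since $X_i$ has only its component $j=0$ in degree $ie$. Hence
\[
\Po\otimes R\xleftarrow{\ \bar f\ }Z\longrightarrow\G'\otimes R\xrightarrow{\ f'\ }\C\otimes R
\]
is a $\pi$-isogeny.
\end{proof}

\section{Proof of Theorem \ref{Tmodel}}\label{Smodel}
We shall construct $\G$ as a minimal model and identify its generators with the homology of the non-$\Sigma$ bar construction of $\Po$. To bound this homology we use leading terms, in the manner of Gr\"obner bases for operads \cite{DK}.

Recall that $H^*(\K_d(n))$ is generated by classes $\omega_{uv}$ of degree $e$, for $1\leq u<v\leq n$. They satisfy $\omega_{uv}^2=0$ and the Arnold relations
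\begin{equation}\label{Earnold}
\omega_{uz}\omega_{vz}=\pm\,\omega_{uv}\omega_{vz}\pm\omega_{uv}\omega_{uz}\qquad(u<v<z).
\end{equation}
By a \textit{forest} we mean a graph on $\{1,\dots,n\}$ in which each vertex is joined to at most one smaller vertex, called its \textit{parent}. A vertex without a parent is a \textit{root}. The monomials $\omega_F$ associated to the forests $F$ form a basis of the cohomology. Let $\{x_F\}$ be the dual basis of $\Po(n)$. The weight of $x_F$ is the number of edges of $F$.

The composition $\circ_a$ with an operation of arity $m\geq 1$ is dual to the following ring homomorphism. Let $I=[a,a+m-1]$. A class $\omega_{uv}$ with $u,v\in I$ goes to the corresponding class of the inner factor. Any other $\omega_{uv}$ goes to the class of the outer factor obtained by collapsing $I$ to a point (see \cite{sinha}).

\begin{defi}
Let $F$ and $F'$ be forests, where $F'$ has $m$ vertices. The forest $F*_aF'$ is obtained by placing $F'$ on the interval $I=[a,a+m-1]$ and identifying the vertex $a$ of $F$ with the first vertex of $I$. The later vertices of $F$ are shifted by $m-1$. An interval $I$ is \textit{admissible} for a forest $H$ if no vertex of $I$ other than its first is joined to a vertex outside $I$.
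\end{defi}

The operations $*_a$ make forests an operad in sets, without arity zero. An interval $I=[a,a+m-1]$ is admissible for $H$ if and only if $H=F*_aF'$ with $F'$ placed on $I$. The forests $F$ and $F'$ are then unique.

Let $\epsilon(F)\in\{0,1\}^n$ record which vertices have a parent, and let $\mathrm{par}(F)$ be the list of the parents of those vertices, in order. Compare such sequences lexicographically. We write $F\prec H$ if $\epsilon(F)<\epsilon(H)$, or if $\epsilon(F)=\epsilon(H)$ and $\mathrm{par}(F)>\mathrm{par}(H)$. This is a total order on the forests with $n$ vertices. The sequences for $F*_aF'$ are obtained by inserting those for $F'$, without its first vertex, into those for $F$, and relabelling monotonically. So $*_a$ is strictly increasing in each variable.

\begin{lem}\label{Lleading}
The element $x_F\circ_ax_{F'}$ is $\pm x_{F*_aF'}$ plus a linear combination of elements $x_H$ with $H\prec F*_aF'$.
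\end{lem}
\begin{proof}
Up to sign, the coefficient of $x_H$ is zero unless $H|_I=F'$, and is then the coefficient of $\omega_F$ in $\omega_{H/I}$. Here $H/I$ is obtained by deleting the edges inside $I$ and collapsing $I$. For $H=F*_aF'$ the coefficient is $\pm1$. Suppose that it is non-zero for some other $H$. Let $l$ be the number of vertices of $I$ whose parent in $H$ lies outside $I$.

If $l\leq 1$, then $H/I$ is a forest, so $H/I=F$. If $l=1$ and the vertex in question is not $a$, then $\epsilon(H)$ and $\epsilon(F*_aF')$ first differ at the position $a$, where the former is smaller. Otherwise the two sequences are equal. Then $H$ differs from $F*_aF'$ only in that some vertices to the right of $I$ have a parent in $I$ larger than $a$. In both cases $H\prec F*_aF'$.

If $l\geq 2$, we expand $\omega_{H/I}$ by applying (\ref{Earnold}) at least once, always with $z\leq a$. To a monomial we associate the sequence which counts, for each $v<a$, the edges whose larger end is $v$. Each application of (\ref{Earnold}) makes this sequence lexicographically larger. So $\epsilon(F)$ exceeds $\epsilon(H)$ already on the first $a-1$ positions, and again $H\prec F*_aF'$.
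\end{proof}

We say that a pair of intervals $([a,m],[a',m'])$ is \textit{crossing at $m$} if $a<a'\leq m<m'$. A set of intervals is \textit{nested} if it contains no crossing pair. Let $\I$ be a finite set of intervals. A \textit{nesting complex} of $\I$ is a chain complex whose basis consists of the nested subsets of $\I$, graded by cardinality. Its differential removes one interval in all possible ways, with some signs.

\begin{lem}\label{Lnest}
Suppose that there are at most $b$ integers at which some pair in $\I$ is crossing. Then the homology of a nesting complex of $\I$ vanishes in degrees greater than $b$.
\end{lem}
\begin{proof}
We use induction on the size of $\I$; the empty case is clear. If some $I\in\I$ belongs to no crossing pair, then removing $I$ exhibits the complex as the cone of an isomorphism, so the complex is acyclic.

Otherwise choose an integer $m$ at which some pair is crossing, and let $I$ be the longest interval of $\I$ which ends at $m$. The subsets not containing $I$ span a subcomplex, which is a nesting complex of $\I-\{I\}$. The quotient is a nesting complex of $\I'$, shifted up by one, where $\I'$ is the set of intervals of $\I-\{I\}$ which form no crossing pair with $I$.

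If a pair $(I',J)$ is crossing at $m$, then so is $(I,J)$. Hence no pair in $\I'$ is crossing at $m$, and $\I'$ satisfies the hypothesis with $b-1$ in place of $b$. The long exact sequence completes the induction.
\end{proof}

Let $\oper$ be an operad over $\F_p$ with $\oper(1)=\F_p$. Let $B\oper$ be the non-$\Sigma$ bar construction of its part of positive arity. For $n\geq 2$, the complex $B\oper(n)$ is spanned by the planar trees with $n$ leaves whose vertices have at least two inputs and are labelled by suspended elements of $\oper$. Its differential is the sum of the differential of $\oper$ and the contractions of inner edges. The functor $B$ preserves quasi-isomorphisms. By taking the leaves above each inner edge, we identify such a tree with a nested set of proper subintervals of $[1,n]$ having at least two elements.

\begin{prop}\label{Pbar}
In arity $n$ and weight $i$, the homology of $B(\Po\otimes\F_p)$ lies in the degrees $ie+s+1$ with $0\leq s\leq n-1-i$.
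\end{prop}
\begin{proof}
In weight $i$, a tree with $s$ inner edges has degree $ie+s+1$. The complex has a basis of trees labelled by forests. Composing the labels by $*$, we identify this basis with the set of pairs consisting of a forest $H$ with $i$ edges and a nested set of intervals, as above, which are admissible for $H$.

By Lemma \ref{Lleading} and the monotonicity of $*$, the order $\prec$ on $H$ defines a filtration of the complex. The subquotient belonging to $H$ is a nesting complex of the set of proper admissible intervals with at least two elements.

Suppose that two admissible intervals $I=[a,m]$ and $J=[a',m']$ are crossing at $m$. We claim that $m+1$ is a root of $H$. It is a vertex of $J$ other than the first, so its parent, if it had one, would lie in $[a',m]$. This parent would be a vertex of $I$, other than the first, which is joined to a vertex outside $I$. This is impossible, so the claim holds.

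The forest $H$ has $n-i$ roots, one of which is the vertex $1$. So there are at most $n-1-i$ possible values of $m$, and Lemma \ref{Lnest} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tmodel}]
We construct cell operads $\G^{(n)}$, with generators of positive weight, and morphisms $\G^{(n)}\to\C^t$ which are quasi-isomorphisms in arities at most $n$. Since $\K_d(0)$ and $\K_d(1)$ are points, we may start with $\G^{(1)}=\A[t]$.

Let $n\geq 2$, and let $M$ be the cone of $N^n\G^{(n-1)}\to N^n\C^t$. Its homology is finitely generated over $\Z_p[t]$. This ring has finite global dimension and a unique maximal homogeneous ideal $(p,t)$. So there is a quasi-isomorphism $V(n)\to M$ from a finite, non-negatively graded complex of finitely generated graded free modules whose differential vanishes modulo $(p,t)$.

The complex $M/t$ is quasi-isomorphic to the cone of $N^n\G^{(n-1)}/t\to N^n\Po$. This cone is acyclic in weights at most $0$, since both operads reduce to $\A$ there. Hence the basis elements of $V(n)$ have positive weight.

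We adjoin these basis elements to $\G^{(n-1)}$ as new generators. The differential of $V(n)$ and the two components of $V(n)\to M$ define their boundaries and their images in $\C^t$. Nothing changes in arities less than $n$, and the morphism becomes a quasi-isomorphism on $N^n$, hence in arity $n$. This defines $\G^{(n)}$, and we put $\G=\bigcup_n\G^{(n)}$.

It remains to prove (\ref{Ebound}). Put $G=\G/(p,t)$, and let $V$ be the span of its generators. The morphism $G\to\Po\otimes\F_p$ is a weak equivalence. By Proposition \ref{Pbar}, it is enough to show that the homology of $BG$ in positive weights is the suspension of $V$.

Define the \textit{length} of a basis tree of $G$ by counting $1$ for each generator and $m-1$ for each product $\mu_m$. Length is additive under composition. By construction, the differential of $G$ strictly raises it. So we obtain a spectral sequence, finite in each arity, which starts from the bar construction of $G$ with zero differential.

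This bar construction splits according to the basis tree $T$ obtained by composing all labels. The summand of $T$ is a nesting complex. Its intervals are the sets of leaves above an inner edge of $T$, and the sets of leaves above two or more, but not all, consecutive inputs of a product vertex. An interval of the first kind belongs to no crossing pair. So the summand is acyclic unless $T$ has a single vertex.

In positive weight, such a vertex is a generator. The first page is therefore the suspension of $V$, concentrated in length $1$, and there are no further differentials. This proves (\ref{Ebound}).
\end{proof}

\end{document}
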